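\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{float}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Ratios and rightmost roots of chromatic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a graph $G$ on $n$ vertices, we say that a complex number $z$ is a chromatic root of $G$ if the chromatic polynomial $P(G,z)$ vanishes. Dong, Koh, and Teo conjectured that every chromatic root has real part at most $n-1$. Brown and Erey asked for the largest real part of a nonreal chromatic root and predicted the value $n-5/2$. We prove their prediction and show that the only extremal graph is $K_n$ with two disjoint edges removed. The main step is to show that adding an edge never increases $|P(G,z)|$ when $\Re z\ge n-3/2$. Furthermore, we prove that the partition function of an antiferromagnetic Potts model on $n$ sites has no zeros with real part greater than $n-1$.
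\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph of order $n$. The \textit{chromatic polynomial} $P(G,z)$ is the polynomial whose value at a positive integer $z$ is the number of proper $z$-colorings of $G$, and its complex zeros are the \textit{chromatic roots} of $G$. For the complete graph we have $P(K_n,z)=(z)_n:=z(z-1)\cdots(z-n+1)$. Every $P(G,z)$ is a nonnegative combination of the polynomials $(z)_k$ with $k\le n$, so no real chromatic root exceeds $n-1$. Dong, Koh, and Teo \cite{DKT} conjectured that the same bound holds for the real part of every chromatic root. Brown and Erey proved this when the chromatic number $\chi(G)$ is close to $n$.

\begin{theorem}[{\cite[Section 2.2]{BE}}]\label{Known}
If $\chi(G)\ge n-3$, then every chromatic root $z$ of $G$ satisfies $\Re z\le n-1$.
\end{theorem}

Let $K_n-kK_2$ be the complete graph with $k$ disjoint edges removed. Brown and Erey observed that $K_n-2K_2$ has two nonreal chromatic roots with real part $n-5/2$. They posed the following question and stated their belief that $n-5/2$ is the answer.

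\begin{question}[{\cite[Question 3.1]{BE}}]\label{BEQuestion}
How large can the real part of a nonreal chromatic root of a graph of order $n$ be?
\end{question}

Table~\ref{Examples} lists some examples. In each row, $G$ is obtained from $K_n$ by removing the edges of the indicated graph, and $\zeta=z-n+2$.

\begin{table}[H]
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Removed edges & $P(G,z)$ & Real part of the nonreal roots\\
\hline
$2K_2$ & $(z)_{n-2}\,(\zeta^2+\zeta+1)$ & $n-5/2$\\
$3K_2$ & $(z)_{n-3}\,(\zeta^3+3\zeta^2+5\zeta+4)$ & $n-2.77\dots$\\
$K_2\cup P_3$ & $(z)_{n-2}\,(\zeta^2+2\zeta+2)$ & $n-3$\\
$C_5$ & $(z)_{n-2}\,(\zeta^2+4\zeta+5)$ & $n-4$\\
\hline
\end{tabular}
\end{center}
\caption{Nonreal chromatic roots of some nearly complete graphs.}\label{Examples}
\end{table}

In this paper, we answer Question~\ref{BEQuestion} and determine the case of equality. Our main theorem is the following.

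\begin{theorem}\label{Main}
Let $G$ be a graph of order $n$, and let $z$ be a chromatic root of $G$ with $\Re z\ge n-5/2$. Then either $z\in\{n-2,n-1\}$, or
\[
G\cong K_n-2K_2\qquad\text{and}\qquad z=n-\frac52\pm\frac{\sqrt3}{2}\,i.
\]
In particular, the answer to Question~\ref{BEQuestion} is $n-5/2$ for every $n\ge4$.
\end{theorem}

The conjecture of Dong, Koh, and Teo is an immediate consequence. We derive Theorem~\ref{Main} from a monotonicity property. Adding an edge to a graph cannot increase its number of colorings, and the next result extends this fact to a half-plane.

\begin{theorem}\label{Monotone}
Let $G$ be a graph of order $n$, and let $G'$ be obtained from $G$ by adding edges. If $\Re z\ge n-3/2$, then
\[
|P(G',z)|\le |P(G,z)|.
\]
\end{theorem}

This half-plane is optimal. Indeed, $P(K_n,z)/P(K_n-K_2,z)=(z-n+1)/(z-n+2)$ has modulus greater than $1$ when $\Re z<n-3/2$.

Our method also applies to weighted graphs. A \textit{weighted graph} $G$ of order $n$ assigns a weight $y_{ab}\in[0,1]$ to each pair of its $n$ vertices. Define
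\[
Z(G,z):=\sum_{\pi}(z)_{|\pi|}\prod_{B\in\pi}\ \prod_{\{a,b\}\subseteq B}y_{ab},
\]
where $\pi$ ranges over the set partitions of the vertex set. This is the partition function of the antiferromagnetic $z$-state Potts model \cite{SokalSurvey}. We recover the chromatic polynomial by giving weight $0$ to edges and weight $1$ to nonedges.

\begin{theorem}\label{Potts}
Let $G$ be a weighted graph of order $n$, and let $\Re z>n-1$. Then $|Z(G,z)|$ is nondecreasing in each weight. In particular, $|Z(G,z)|\ge|(z)_n|>0$.
\end{theorem}

We proceed as follows. Section~\ref{Approach} collects lemmas about ratios of chromatic polynomials, along with two inequalities for complex numbers. Section~\ref{Roots} proves Theorems~\ref{Monotone} and~\ref{Main}, and Section~\ref{PottsSection} proves Theorem~\ref{Potts}. In Section~\ref{Related}, we compare our results with earlier work and list some problems that remain open.

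\section{An approach to the monotonicity theorem}\label{Approach}

We will prove Theorem~\ref{Monotone} by induction on the order. The lemmas in this section show what the theorem for one order implies about the effect of adding a vertex.

\subsection{Adding a vertex}

If $u$ and $v$ are nonadjacent vertices of $G$, let $G+uv$ be the graph obtained by joining them, and let $G/uv$ be the simple graph obtained by identifying them. Recall the addition--contraction identity
\begin{equation}\label{AddContract}
P(G,z)=P(G+uv,z)+P(G/uv,z).
\end{equation}

Let $H$ be a graph with vertex set $V$, where $|V|=m\ge0$. For $U\subseteq V$, let $H_U$ be the graph obtained from $H$ by adding a new vertex adjacent to exactly the vertices of $V\setminus U$. Thus $U$ is the set of \textit{nonneighbors} of the new vertex. Define
\[
f_H(U;z):=\frac{P(H_U,z)}{P(H,z)}.
\]
The graph with no vertices has chromatic polynomial $1$.

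\begin{lemma}\label{Identities}
Let $U\subseteq V$, and let $u$ be the new vertex of $H_U$.
\begin{enumerate}
\item[(i)] We have $P(H_V,z)=zP(H,z)$ and $P(H_\emptyset,z)=zP(H,z-1)$.
\item[(ii)] If $b\in U$, then $P(H_U,z)-P(H_{U\setminus\{b\}},z)=P(H',z)$ for a graph $H'$ obtained from $H$ by adding edges.
\item[(iii)] We have $P\bigl((H_U)_{\{u\}},z\bigr)=zP(H_U,z-1)+zP(H,z-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), color the new vertex first. For (ii), apply \eqref{AddContract} to the pair $u,b$ in $H_U$. The graph $H'=H_U/ub$ arises from $H$ by joining $b$ to every vertex of $V\setminus U$. For (iii), apply \eqref{AddContract} to the two new vertices. Joining them gives $(H_U)_\emptyset$ and identifying them gives $H_\emptyset$, so the formula follows from (i).
\end{proof}

\begin{lemma}\label{Lipschitz}
Assume that Theorem~\ref{Monotone} holds for graphs of order $m$. Let $\Re z\ge m-3/2$ and $z\ne m-1$. Then $P(H,z)\ne0$, and for all $U'\subseteq U\subseteq V$ we have
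\begin{align}
|f_H(U;z)-f_H(U';z)|&\le|U\setminus U'|,\label{Lip}\\
\Re f_H(U;z)&\ge\Re z-m+|U|.\label{RealBound}
\end{align}
\end{lemma}

\begin{proof}
Comparing $H$ with $K_m$ gives $|P(H,z)|\ge|(z)_m|>0$. By Lemma~\ref{Identities}(ii) and our assumption, removing one element from $U$ changes $f_H(U;z)$ by a number of modulus at most $1$. This proves \eqref{Lip}. Since $f_H(V;z)=z$, we obtain $|f_H(U;z)-z|\le m-|U|$, which implies \eqref{RealBound}.
\end{proof}

Lemma~\ref{Identities}(iii) involves the point $z-1$, so we need to compare the values of $f_H$ at $z$ and at $z-1$. We use the Schwarz--Pick lemma in its half-plane form; see \cite[Chapter I]{Garnett}.

\begin{proposition}[Schwarz--Pick]\label{Pick}
Let $c\in\mathbb R$, and let $\psi$ be holomorphic with $\Re\psi\ge0$ on the half-plane $\{t:\Re t>c\}$. For all $a,b$ in this half-plane,
\[
|\psi(a)-\psi(b)|^2\le\frac{|a-b|^2}{(\Re a-c)(\Re b-c)}\,\Re\psi(a)\,\Re\psi(b).
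\]
\end{proposition}

\begin{lemma}\label{Shift}
Assume that Theorem~\ref{Monotone} holds for graphs of order $m$, and let $\Re z\ge m+1/2$. For $U\subseteq V$, set $A=f_H(U;z)$ and $\widetilde A=1+f_H(U;z-1)$. Then
\[
|\widetilde A-A|\le\Re\widetilde A-(\Re z-m+|U|).
\]
\end{lemma}

\begin{proof}
Consider the rational function
\[
\psi(t):=f_H(U;t)-(t-m+|U|).
\]
By Lemma~\ref{Lipschitz} and its proof, $\psi$ is bounded and has nonnegative real part for $\Re t>m-3/2$ and $t\ne m-1$. Any singularity at $m-1$ is therefore removable, and Proposition~\ref{Pick} applies with $c=m-3/2$.

Set $d=|\psi(z-1)-\psi(z)|$ and $s=\Re\psi(z-1)$. These are the left and right sides of the desired inequality. Since $\Re(z-1)-c\ge1$ and $\Re z-c\ge2$, we have
\[
2d^2\le s\,\Re\psi(z)\le s(s+d).
\]
This says that $(d-s)(2d+s)\le0$, so $d\le s$.
\end{proof}

\subsection{Two inequalities for complex numbers}

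\begin{lemma}\label{Disc}
Let $\sigma>0$, and suppose that $w,\omega,\xi\in\mathbb C$ satisfy
\[
\bigl(|1-\omega|+|\omega-\xi|\bigr)\,|w|\le\Re w-\sigma.
\]
Then $\omega\ne0$ and $\Re(w\xi/\omega^2)\ge\sigma$.
\end{lemma}

\begin{proof}
Write $\omega=1+h$ and $\varepsilon=|h|$. The hypothesis gives $\Re w\ge\sigma>0$ and $\varepsilon<1$, so $\omega\ne0$. We also have
\[
|w-2\sigma|^2=|w|^2-4\sigma(\Re w-\sigma)\le|w|^2-4\sigma\varepsilon|w|.
\]
It follows that $|w|\ge4\sigma\varepsilon$, and then that $|w-2\sigma|\le|w|-2\sigma\varepsilon$. Therefore
\begin{align*}
\Re(w\overline\omega)-\sigma|\omega|^2
&=\Re w-\sigma+\Re\bigl((w-2\sigma)\overline h\bigr)-\sigma\varepsilon^2\\
&\ge\Re w-\sigma-\varepsilon|w|+\sigma\varepsilon^2\\
&\ge|\omega-\xi|\,|w|.
\end{align*}
Dividing by $|\omega|^2$, we conclude that
\[
\Re\frac{w\xi}{\omega^2}\ge\Re\frac{w}{\omega}-\left|\frac{w(\omega-\xi)}{\omega^2}\right|\ge\sigma.\qedhere
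\]
\end{proof}

\begin{lemma}\label{Mean}
If $Q^2=T_1T_2$, where $\Re T_1\ge\sigma$, $\Re T_2\ge\sigma$, and $\sigma>0$, then $|\Re Q|\ge\sigma$.
\end{lemma}

\begin{proof}
We have
\[
2(\Re Q)^2=|T_1||T_2|+\Re(T_1T_2)\ge\Re\bigl(T_1\overline{T_2}\bigr)+\Re(T_1T_2)=2\,\Re T_1\,\Re T_2.\qedhere
\]
\end{proof}

\section{Roots of chromatic polynomials}\label{Roots}

In Subsection~\ref{MainResults} we prove Theorem~\ref{Monotone}, which settles Theorem~\ref{Main} for every graph in which some vertex has two nonneighbors. Subsection~\ref{Matchings} treats the remaining graphs, and Subsection~\ref{Rightmost} combines the two cases.

\subsection{Main results}\label{MainResults}

The next proposition is the inductive step. We estimate a ratio of chromatic polynomials by splitting its square into two factors, each of which is controlled by Lemma~\ref{Disc}.

\begin{proposition}\label{Step}
Let $n\ge2$, and assume that Theorem~\ref{Monotone} holds for graphs of orders $n-2$ and $n-1$. Let $u$ and $v$ be nonadjacent vertices of a graph $G$ of order $n$. If $\Re z\ge n-3/2$, then $P(G/uv,z)\ne0$ and
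\[
\Re\frac{P(G,z)}{P(G/uv,z)}\ge\Re z-n+2.
\]
\end{proposition}

\begin{proof}
Let $H=G-u-v$ and $m=n-2$, and put $\sigma=\Re z-m\ge1/2$. Let $U$ and $W$ be the sets of vertices of $H$ that are not adjacent to $u$ and to $v$, respectively. Then
\[
G-v=H_U,\qquad G=(H_U)_{W\cup\{u\}},\qquad G/uv=H_{U\cap W}.
\]
Lemma~\ref{Lipschitz} applies to $H$ at $z$ and at $z-1$, and it applies to $H_U$ at $z$. We may therefore define
\begin{align*}
A&=f_H(U;z), & C&=f_H(U\cap W;z), & X&=f_H(\emptyset;z),\\
B&=f_{H_U}(W\cup\{u\};z), & Y&=f_{H_U}(\{u\};z), & \widetilde A&=1+f_H(U;z-1).
\end{align*}
By \eqref{RealBound}, all six numbers have real part at least $\sigma$, so they are nonzero. In particular, $P(G/uv,z)=C\,P(H,z)\ne0$. More precisely, \eqref{Lip} and \eqref{RealBound} give
\begin{align}
\Re B&\ge\sigma+|W|, & |B-Y|&\le|W|,\label{BBounds}\\
\Re A&\ge\sigma+|U|, & |A-C|+|C-X|&\le|U|.\label{ABounds}
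\end{align}

The ratio that we want to estimate is
\[
Q:=\frac{P(G,z)}{P(G/uv,z)}=\frac{AB}{C}.
\]
Parts (i) and (iii) of Lemma~\ref{Identities} show that
\begin{equation}\label{ShiftIdentity}
Y=\frac{zP(H,z-1)\,\widetilde A}{P(H_U,z)}=\frac{X\widetilde A}{A}.
\end{equation}
Consequently,
\begin{equation}\label{Split}
Q^2=T_1T_2,\qquad\text{where}\quad T_1=\frac{B^2}{Y}\quad\text{and}\quad T_2=\frac{A\widetilde AX}{C^2}.
\end{equation}

To bound $T_1$, apply Lemma~\ref{Disc} with $w=B$ and $\omega=\xi=Y/B$. Its hypothesis reads $|B-Y|\le\Re B-\sigma$, which holds by \eqref{BBounds}. Hence $\Re T_1\ge\sigma$.

To bound $T_2$, take $w=\widetilde A$, $\omega=C/A$, and $\xi=X/A$, so that $w\xi/\omega^2=T_2$. By \eqref{ABounds}, we have $|1-\omega|+|\omega-\xi|\le|U|/|A|\le1$. Using Lemma~\ref{Shift} in the last step, we obtain
\[
\bigl(|1-\omega|+|\omega-\xi|\bigr)\,|\widetilde A|
\le\frac{|U|}{|A|}\bigl(|A|+|\widetilde A-A|\bigr)
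\le|U|+|\widetilde A-A|
\le\Re\widetilde A-\sigma.
\]
Lemma~\ref{Disc} now gives $\Re T_2\ge\sigma$.

By \eqref{Split} and Lemma~\ref{Mean}, we have $|\Re Q|\ge\sigma>0$ at every point of the half-plane $\Re z\ge n-3/2$. The function $Q$ is continuous on this connected set, so $\Re Q$ has constant sign there. It is positive for large real $z$, and thus $\Re Q\ge\sigma$ throughout.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Monotone}]
We use induction on $n$. There is nothing to prove for $n\le1$. For $n\ge2$, it suffices to consider $G'=G+uv$. Let $Q=P(G,z)/P(G/uv,z)$. Proposition~\ref{Step} gives $\Re Q\ge1/2$, which is equivalent to $|Q-1|\le|Q|$. By \eqref{AddContract},
\[
|P(G+uv,z)|=|Q-1|\,|P(G/uv,z)|\le|Q|\,|P(G/uv,z)|=|P(G,z)|.\qedhere
\]
\end{proof}

Lemma~\ref{Lipschitz} now holds unconditionally. Applying it to $G-v$ moves our half-plane one unit to the left.

\begin{corollary}\label{VertexRatio}
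Let $v$ be a vertex of a graph $G$ of order $n$. If $\Re z\ge n-5/2$ and $z\ne n-2$, then $P(G-v,z)\ne0$ and
\[
\Re\frac{P(G,z)}{P(G-v,z)}\ge\Re z-\deg v.
\]
In particular, if $\deg v\le n-3$, then $P(G,z)\ne0$ for all such $z$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{Lipschitz} with $H=G-v$ and $m=n-1$, taking $U$ to be the set of nonneighbors of $v$. Then $m-|U|=\deg v$. If $\deg v\le n-3$, the lower bound is at least $1/2$.
\end{proof}

\subsection{Graphs whose complement is a matching}\label{Matchings}

If every vertex of $G$ has degree at least $n-2$, then $G\cong K_n-kK_2$ for some $0\le k\le n/2$. Write $p_{n,k}(z)=P(K_n-kK_2,z)$. We treat the real and nonreal roots of these polynomials separately, and we continue to write $\zeta=z-n+2$.

\begin{lemma}\label{RealMatching}
Every real root $z\ge n-5/2$ of $p_{n,k}$ belongs to $\{n-2,n-1\}$. If $k\le1$, then all roots of $p_{n,k}$ are real.
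\end{lemma}

\begin{proof}
We have $p_{n,0}(z)=(z)_n$ and $p_{n,1}(z)=(z)_{n-1}(z-n+2)$, so assume that $k\ge2$. Sorting colorings by the number $j$ of monochromatic nonedges gives
\begin{equation}\label{MatchingFormula}
p_{n,k}(z)=\sum_{j=0}^k\binom kj(z)_{n-j}
=(z)_{n-2}\left[\zeta^2+(k-1)\zeta+\binom k2\right]+\sum_{j=3}^k\binom kj(z)_{n-j}.
\end{equation}
The quadratic in brackets has discriminant $1-k^2<0$. For real $z>n-3$, we have $(z)_{n-j}>0$ whenever $j\ge2$, so $p_{n,k}(z)>0$.
\end{proof}

\begin{lemma}\label{NonrealMatching}
Let $k\ge2$, and let $z$ be a nonreal root of $p_{n,k}$. Then $\Re z\le n-5/2$, and the inequality is strict if $k\ge3$.
\end{lemma}

\begin{proof}
Let $r\ge1$, and color $K_N-rK_2$, leaving an endpoint of one nonedge until last. The number of colors available at this vertex is $z-(N-2)$ plus the number of the other $r-1$ nonedges that are monochromatic. This gives the polynomial identity
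\[
p_{N,r}(z)=(z-N+2)\,p_{N-1,r-1}(z)+(r-1)\,p_{N-2,r-2}(z),
\]
where the last term is absent if $r=1$. Set $x_j=p_{n-j,k-j}(z)$ for $0\le j\le k$, and set $x_{k+1}=0$. Then $x_0=0$, $x_k=(z)_{n-k}\ne0$, and
\begin{equation}\label{ThreeTerm}
x_j=(\zeta+j)x_{j+1}+(k-1-j)x_{j+2}\qquad(0\le j\le k-1).
\end{equation}

For $0\le j\le k$, define
\[
c_j=(k-1)_j,\qquad b_j=c_j\,x_j\overline{x_{j+1}},\qquad w_j=c_j|x_{j+1}|^2.
\]
Observe that $b_0=b_k=0$, that every $w_j$ is nonnegative, and that $w_{k-1}>0$. Multiplying \eqref{ThreeTerm} by $c_j\overline{x_{j+1}}$ gives
\[
b_j-\overline{b_{j+1}}=(\zeta+j)w_j\qquad(0\le j\le k-1).
\]
On the left, the sum of the real parts telescopes to $0$, and so does the alternating sum of the imaginary parts. Since $\Im\zeta\ne0$, we obtain
\[
\sum_{j=0}^{k-1}(\Re\zeta+j)w_j=0\qquad\text{and}\qquad\sum_{j=0}^{k-1}(-1)^jw_j=0.
\]
Adding half of the second equation to the first, and using $j+(-1)^j/2=1/2+2\lfloor j/2\rfloor$, we see that
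\[
\left(\Re\zeta+\frac12\right)\sum_{j=0}^{k-1}w_j=-2\sum_{j=0}^{k-1}\left\lfloor\frac j2\right\rfloor w_j.
\]
The right side is nonpositive. It is negative for $k\ge3$, because $w_{k-1}>0$. Since $\Re\zeta+1/2=\Re z-(n-5/2)$, the lemma follows.
\end{proof}

\subsection{The rightmost roots}\label{Rightmost}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $z\notin\{n-2,n-1\}$ be a chromatic root of $G$ with $\Re z\ge n-5/2$. By Corollary~\ref{VertexRatio}, every vertex of $G$ has degree at least $n-2$, so $G\cong K_n-kK_2$ for some $k$. Lemma~\ref{RealMatching} shows that $z$ is nonreal and that $k\ge2$. Lemma~\ref{NonrealMatching} then forces $k=2$. Finally, \eqref{MatchingFormula} gives $p_{n,2}(z)=(z)_{n-2}(\zeta^2+\zeta+1)$ for every $n\ge4$, and the nonreal roots of this polynomial are $n-5/2\pm i\sqrt3/2$.
\end{proof}

A bound on the real parts of the roots yields positivity in a binomial basis, as was shown for peak polynomials in \cite[Section 2]{BFT}. Here this takes the following form.

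\begin{corollary}\label{Binomial}
If $\chi(G)\le n-2$ and $x_0\ge n-5/2$ is real, then
\[
P(G,x)=\sum_{j=0}^n d_j\binom{x-x_0}{j}
\]
with $d_j>0$ for all $0\le j\le n$.
\end{corollary}

\begin{proof}
Neither $n-2$ nor $n-1$ is a root. By Theorem~\ref{Main}, every root has real part at most $x_0$, and $x_0$ is not a root. Thus $P(G,x_0+t)$ is a product of monic linear and quadratic polynomials in $t$ with nonnegative coefficients and positive constant terms. In particular, $d_0>0$. Each power $t^k$ is a nonnegative combination of the polynomials $\binom tj$, and in the expansion of $t^n$ the coefficient of $\binom tj$ is positive for $1\le j\le n$.
\end{proof}

\section{Connections to the Potts model}\label{PottsSection}

In this section, we carry the induction over to weighted graphs by replacing sets of nonneighbors with vectors of weights.

For a positive integer $z$, the number $Z(G,z)$ is the sum, over all $z$-colorings, of the product of the weights of the monochromatic pairs. Let $G/uv$ be obtained by merging $u$ and $v$ into one vertex, whose weight to each other vertex $b$ is $y_{ub}y_{vb}$. Then $Z(G,z)$ is an affine function of $y_{uv}$ with slope $Z(G/uv,z)$. This is the weighted form of \eqref{AddContract}.

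Let $H$ be a weighted graph on a set $V$ of size $m$. For $\phi\in[0,1]^V$, let $H_\phi$ be obtained by adding a vertex $u$ with $y_{ub}=\phi_b$ for all $b\in V$. Set $f_H(\phi;z)=Z(H_\phi,z)/Z(H,z)$, and let $\|\cdot\|$ denote the $\ell^1$ norm. The proof of Lemma~\ref{Identities} gives
\begin{equation}\label{WeightedIdentities}
\begin{gathered}
Z(H_{\mathbf 1},z)=zZ(H,z),\qquad Z(H_{\mathbf 0},z)=zZ(H,z-1),\\
Z\bigl((H_\phi)_{(\mathbf 0,1)},z\bigr)=zZ(H_\phi,z-1)+zZ(H,z-1),
\end{gathered}
\end{equation}
where the last coordinate of $(\mathbf 0,1)$ corresponds to $u$.

\begin{lemma}\label{WeightedLemma}
Assume that Theorem~\ref{Potts} holds for order $m$. If $\Re z>m-1$, then for all $\phi,\phi'\in[0,1]^V$,
\[
|f_H(\phi;z)-f_H(\phi';z)|\le\|\phi-\phi'\|
\qquad\text{and}\qquad
\Re f_H(\phi;z)\ge\Re z-m+\|\phi\|.
\]
If $\Re z>m+1$, then $A=f_H(\phi;z)$ and $\widetilde A=1+f_H(\phi;z-1)$ satisfy
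\[
|\widetilde A-A|\le\Re\widetilde A-(\Re z-m+\|\phi\|).
\]
\end{lemma}

\begin{proof}
The derivative of $Z(H_\phi,z)$ with respect to $\phi_b$ is $Z(H',z)$, where $H'$ arises from $H$ by replacing each weight $y_{ab}$ with $\phi_ay_{ab}\le y_{ab}$. By assumption, $Z(H,z)\ne0$ and $|Z(H',z)|\le|Z(H,z)|$. This proves the first inequality, and the second follows by taking $\phi'=\mathbf 1$.

For the third, apply Proposition~\ref{Pick} to $\psi(t)=f_H(\phi;t)-(t-m+\|\phi\|)$ with $c=m-1$. We again have $\Re(z-1)-c\ge1$ and $\Re z-c\ge2$, so the computation in Lemma~\ref{Shift} is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Potts}]
We use induction on $n$, the cases $n\le1$ being clear. Let $n\ge2$, fix two vertices $u$ and $v$, and first suppose that $y_{uv}=1$. Let $H=G-u-v$, and let $\phi$ and $\theta$ be the vectors of weights from $u$ and from $v$ to the vertices of $H$. Write $\phi\theta$ for their coordinatewise product. Put $\sigma=\Re z-n+2>1$ and
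\begin{align*}
A&=f_H(\phi;z), & C&=f_H(\phi\theta;z), & X&=f_H(\mathbf 0;z),\\
B&=f_{H_\phi}((\theta,1);z), & Y&=f_{H_\phi}((\mathbf 0,1);z), & \widetilde A&=1+f_H(\phi;z-1).
\end{align*}
By Lemma~\ref{WeightedLemma} for orders $n-2$ and $n-1$, these numbers have real part at least $\sigma$. Since $\|\phi-\phi\theta\|+\|\phi\theta\|=\|\phi\|$, the same lemma gives \eqref{BBounds}, \eqref{ABounds}, and the conclusion of Lemma~\ref{Shift}, with $\|\phi\|$ and $\|\theta\|$ in place of $|U|$ and $|W|$. The identities \eqref{WeightedIdentities} give $Y=X\widetilde A/A$.

These are all the facts about the six numbers used in the proof of Proposition~\ref{Step}. That proof, applied on the half-plane $\Re z>n-1$, shows that $Q=AB/C=Z(G,z)/Z(G/uv,z)$ satisfies $\Re Q\ge\sigma>1$.

If we now change $y_{uv}$ from $1$ to $t\in[0,1]$, the partition function becomes
\[
(Q-1+t)\,Z(G/uv,z).
\]
Its modulus increases with $t$, because $\Re(Q-1)>0$. This proves monotonicity in each weight. Lowering every weight to $0$ gives $|Z(G,z)|\ge|(z)_n|>0$.
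\end{proof}

\section{Related work and conjectures}\label{Related}

The closest earlier result is Theorem~\ref{Known}, which Brown and Erey proved by applying stability tests to polynomials of degree at most three. The analogue of Question~\ref{BEQuestion} for noninteger real roots was studied by Dong \cite{Dong}.

The strategy of keeping a ratio of graph polynomials in a half-plane by induction goes back to the work of Heilmann and Lieb on matchings \cite{HL}. Zhang and Dong \cite{ZD} recently used the ratios $f_H(U;x)$ to prove that $P(G,x)^2\ge P(G,x-1)P(G,x+1)$ for real $x\ge n-1$. Their paper contains \eqref{RealBound} for real arguments $x\ge m$, as well as an identity equivalent to \eqref{ShiftIdentity}. Their proofs rely on sums of nonnegative terms, which are not available at nonreal points. In our argument, Lemma~\ref{Shift} and the factorization \eqref{Split} take the place of this positivity.

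In terms of the maximum degree $\Delta$, Sokal \cite{Sokal} proved that chromatic roots have modulus at most $7.97\Delta$, and Bencs and Regts \cite{BR} lowered the constant to $4.25$. For dense graphs these bounds exceed $n$. The following conjecture would give a bound on real parts for every density, and it remains open.

\begin{conjecture}[{Sokal; see \cite{SokalSurvey,BR}}]
Every chromatic root $z$ of a graph of maximum degree $\Delta$ satisfies $\Re z\le\Delta$.
\end{conjecture}

We also do not settle the second question of Brown and Erey. Our method does not reach it, because Theorem~\ref{Monotone} fails to the left of the line $\Re z=n-3/2$.

\begin{question}[{\cite[Question 3.2]{BE}}]
Does every chromatic root $z$ of a graph of order $n$ satisfy $|z|\le n-1$?
\end{question}

Finally, the constant $5/2$ does not extend to weighted graphs. Give weight $y$ to two disjoint pairs and weight $0$ to all others. Then $Z(G,z)=(z)_{n-2}\bigl(\zeta^2+(2y-1)\zeta+y^2\bigr)$. For $y>1/4$, this polynomial has nonreal roots with real part $n-3/2-y$. Together with Theorem~\ref{Potts}, this shows that for $n\ge4$ the answer to the next question lies between $n-7/4$ and $n-1$.

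\begin{question}
What is the supremum of the real parts of the nonreal zeros of $Z(G,z)$ over all weighted graphs $G$ of order $n$?
\end{question}

\end{document}
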